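\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A priori estimates in $L_1$]{A priori estimates in $L_1$\\ that fail in the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constant coefficients, Ornstein's non-inequality, de Leeuw--Mirkil theorem, square functions}

\begin{document}
\begin{abstract}
By a theorem of de Leeuw and Mirkil, every sup-norm estimate of a constant coefficient differential operator by finitely many others results from convolution with bounded measures. Ornstein's non-inequality and its extensions give the same conclusion in $L_1$ under homogeneity assumptions. It is proved here that the general $L_1$-statement is false, already in the plane. For every rational $q>4$ there is an estimate, involving three operators on $\R^2$, that holds in $L_p$ precisely for $1\le p\le q$; another one holds precisely for $1\le p<\infty$. For every $p<2$ there is also an $L_p$-estimate that fails for the conjugate exponent. The main tool is a square function estimate in $L_1$ for functions with spectrum near a curve.
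\end{abstract}
\maketitle

\section{Introduction}
Differential operators with constant coefficients can be compared by simple criteria in $L_2$ and in the supremum norm, whereas $L_1$ has only been treated for special classes of operators.

Recall that for complex polynomials $Q,P_1,\dots,P_m$ on $\R^n$, and $D=-i\partial$, the comparison concerns the a priori estimate
\begin{equation}\label{est}
 \nrm{Q(D)u}{p}\le c\sum_{j=1}^m\nrm{P_j(D)u}{p}
 \quad\text{for all } u\in C_0^\infty(\R^n).
\end{equation}
The set of $p\in[1,\infty]$ for which this holds with some $c$ is denoted by $E$. According to K.~de~Leeuw and H.~Mirkil \cite{dLM}, one has $\infty\in E$ if and only if there are bounded measures $\mu_j$ such that
\begin{equation}\label{meas}
 Q=\hat\mu_1P_1+\dots+\hat\mu_mP_m .
\end{equation}
In that case $E=[1,\infty]$. For homogeneous operators of the same order, D.~Ornstein \cite{Or} proved that $1\in E$ forces \eqref{meas} too. The problem addressed here is whether the criterion \eqref{meas} governs $L_1$ for \emph{all} operators, that is, whether
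\begin{equation}\label{quest}
 1\in E\implies\infty\in E .
\end{equation}

The answer is negative. For example, if $L=1+\partial_t+\partial_x^3$ on $\R^2$, then
\begin{equation}\label{airy}
 \nrm{u}{p}\le c\bigl(\nrm{(1+\partial_x)Lu}{p}+\nrm{(1+\partial_x)L^3u}{p}\bigr)
\end{equation}
holds if and only if $1\le p\le12$. More generally, each of the sets
\begin{equation}\label{sets}
 E=[1,q]\quad(q>4\text{ rational}),\qquad E=[1,\infty[
\end{equation}
occurs for $n=m=2$ (cf.\ Theorem~\ref{main-thm} and Corollary~\ref{main-cor}). The dimension cannot be lowered, since \eqref{quest} is true for $n=1$.

The lack of symmetry between $p$ and the conjugate exponent $p'$ is not confined to the endpoints. Whenever
\begin{equation}\label{region}
 1\le p<2<q\le\infty,\qquad \frac1p+\frac2q<\frac32,
\end{equation}
there are operators, in a suitable dimension, with $p\in E$ and $q\notin E$ (cf.\ Theorem~\ref{asym-thm}). This includes $q=p'$ for every $p<2$. On the positive side, $p\in E$ always implies $[p,2]\subset E$ when $p<2$ (cf.\ Proposition~\ref{transf-prop}).

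Behind \eqref{sets} lies an inequality that may have independent interest. If the spectrum of $f$ lies within distance $\delta$ of an arc of the curve $\tau=\xi^k$ away from the origin, and $f=\sum f_\nu$ is a smooth splitting into arcs of length $\delta^{1/2}$, then (cf.\ Theorem~\ref{curve-thm})
\begin{equation}\label{sq-intro}
 \Bigl\|\bigl(\sum|f_\nu|^2\bigr)^{1/2}\Bigr\|_1
 \le c_\varepsilon\delta^{-\varepsilon}\nrm f1
 \quad\text{for every }\varepsilon>0 .
\end{equation}

\subsection{On known results for a priori estimates}
The systematic comparison of operators in $L_2$ goes back to L.~H\"ormander \cite{Ho}. On the whole space, $2\in E$ is equivalent to
\begin{equation}\label{pointw}
 |Q|\le c(|P_1|+\dots+|P_m|)\quad\text{on }\R^n ,
\end{equation}
and slowly modulated plane waves show that this is necessary for every $p$. That $L_2$-estimates need not extend to other $p$ was shown by W.~Littman \cite{Li} for the wave operator, and by W.~Littman, C.~McCarthy and N.~Rivi\`ere \cite{LMR} for the Schr\"odinger operator. If $m=1$ and $P_1$ has no real zeros, \eqref{est} just means that $Q/P_1$ is a Fourier multiplier, so $E$ is then invariant under $p\mapsto p'$. (Hence neither term on the right of \eqref{airy} can be omitted for $p=1$.)

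Ornstein's theorem from 1962 states that if all the polynomials are homogeneous of the same degree, then $1\in E$ only when $Q$ is a linear combination of the $P_j$. The same criterion for the supremum norm is in \cite{dLM}, and J.~Boman \cite{Bo} treated arbitrary families of monomials in that norm.

Later B.~Kirchheim and J.~Kristensen \cite{KK} derived Ornstein's theorem, also for systems, from a result on rank-one convex functions. K.~Kazaniecki and M.~Wojciechowski \cite{KW1} obtained anisotropic cases by means of Riesz products. Together with D.~Stolyarov \cite{KSW} they covered anisotropically homogeneous operators in which all monomials have degrees of equal parity. Further proofs and quantitative versions are found in \cite{FG,KW2,Ca}.

All these results confirm \eqref{quest} in special cases. (The general question is formulated here as their common extension; it is not attributed as a conjecture to any of the authors.) It is of course known that $L_1$-data can give more than convolution inequalities predict, as in the limiting Sobolev estimates surveyed by J.~Van~Schaftingen \cite{VS}. But there the two sides carry different norms, unlike in \eqref{est}.

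\subsection{Remarks on the construction}
The operator $L$ in \eqref{airy} is invertible, but $L^{-1}$ loses derivatives both in $L_1$ and in $L_\infty$. In $L_\infty$ the reason is that a spread-out wave can focus. A bound on $L^3u$ does not prevent this, since $Lu$ may vanish near the time of focusing. In $L_1$ the reason is that a concentrated source $f=Lu$ disperses. This is prevented by a bound on higher powers of $L$, for such a bound makes $f$ resemble a free wave, which cannot stay concentrated.

The periodic model of the last mechanism is classical. On a $\Lambda(4)$-set the $L_1$- and $L_2$-norms are equivalent by H\"older's inequality, so all bounded multipliers act in $L_1$ on functions with that spectrum; cf.\ W.~Rudin \cite{Ru}, and A.~Zygmund \cite{Zy} for lattice points on circles. The proof of \eqref{sq-intro} is a weighted version of that argument. It relies on the estimates of C.~Fefferman \cite{Fe} and A.~C\'ordoba \cite{Co1,Co2}, and on maximal functions of small powers as used by J.~Peetre \cite{Pe}.

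Section~\ref{prep-sect} introduces the operators and reduces \eqref{est} to a single frequency block. Necessary conditions are derived in Section~\ref{obst-sect}. An elementary estimate in Section~\ref{disp-sect} already disproves \eqref{quest} and gives \eqref{region}. Section~\ref{curve-sect} is devoted to \eqref{sq-intro}, and the sets \eqref{sets} are obtained in Section~\ref{exact-sect}.

\section{Notation and Preparations}\label{prep-sect}
Points of $\R^n=\R^d\times\R$ are written $z=(x,t)$, with dual variables $(\xi,\tau)$, and $\ang y=(1+|y|^2)^{1/2}$. The spectrum of $f$ is the support of $\hat f=\cF f$. Constants $c$ may change from line to line. By density, \eqref{est} is unchanged if $u$ runs through the Schwartz space $\cS$.

Throughout, $\varphi$ is a real homogeneous polynomial on $\R^d$ of degree $k\ge2$ with $\det\varphi''(\xi)\ne0$ for $\xi\ne0$. Moreover $b$ is a polynomial of degree $a\ge1$ with $|b(\xi)|\ge c\ang\xi^a$. For an integer $r\ge2$ the operators to be studied are
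\begin{equation}\label{ops}
 Q(D)=1,\quad P_1(D)=b(D_x)L,\quad P_2(D)=b(D_x)L^{r+1},
 \qquad L=1+\partial_t-i\varphi(D_x).
\end{equation}
The decisive parameter is
\[
 \gamma=a/k .
\]

For $R\ge1$ let $L_R=1+R(\partial_t-i\varphi(D_x))$, and let $V_s$ be the Fourier multiplier with symbol $e^{-is(\tau-\varphi(\xi))}$. Then $L_R$ is bijective on $\cS$, and
\begin{equation}\label{inv}
 L_R^{-j}=\int_0^\infty\frac{s^{j-1}e^{-s}}{(j-1)!}\,V_{Rs}\,ds,
 \qquad V_sf(x,t)=\bigl(e^{is\varphi(D_x)}f\bigr)(x,t-s).
\end{equation}

Put $H^g_t=\cF^{-1}(ge^{it\varphi})$ for smooth $g$ supported in $\{1/4\le|\xi|\le4\}$. By Euler's relation $\nabla\varphi\ne0$ on this set. Stationary and non-stationary phase therefore give, for some $c_0>0$ and every $M$,
\begin{align}
 |H_t^g(x)|&\le c_M\ang t^{-d/2}\bigl\langle x/\ang t\bigr\rangle^{-M},\label{H1}\\
 |H_t^g(x)|&\le c_M\ang t^{-M}\quad\text{for }|x|\le c_0|t|,\label{H2}
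\end{align}
uniformly for $g$ in bounded subsets of $C^\infty$.

The space of $f\in\cS(\R^{d+1})$ with spectrum in $\{1/2\le|\xi|\le2\}$ is denoted by $\cS_*$. Fix $\chi\in C_0^\infty(\{1/4<|\xi|<4\})$ equal to $1$ for $1/2\le|\xi|\le2$. Then \eqref{H1} with $g=\chi$ yields
\begin{equation}\label{crude}
 \nrm{V_sf}1\le c\ang s^{d/2}\nrm f1,\qquad f\in\cS_* .
\end{equation}
Finally, $1=\beta_0(\xi)+\sum_{\lambda=2,4,8,\dots}\beta(\xi/\lambda)$ is a Littlewood--Paley partition of unity, with $\beta\ge0$ supported in $\{1/2\le|\xi|\le2\}$.

\begin{lem}\label{dyad-lem}
Let $1\le p\le2$, and suppose that for some $\sigma<\gamma$
\begin{equation}\label{block}
 \nrm{L_R^{-1}f}p\le cR^\sigma\bigl(\nrm fp+\nrm{L_R^rf}p\bigr)
 \quad\text{for all } f\in\cS_*,\ R\ge1 .
\end{equation}
Then $p\in E$ for the operators \eqref{ops}.
\end{lem}
\begin{proof}
Let $u\in\cS$. The $L_1$-norm of $\cF^{-1}(e^{is\varphi}\beta_0/b)$ is $O(\ang s^{d+1})$, so \eqref{inv} gives $\nrm{\beta_0(D_x)u}p\le c\nrm{P_1(D)u}p$.

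Next set $u_\lambda=\beta(D_x/\lambda)u$ and $R=\lambda^k$. The substitution $(x,t)\mapsto(\lambda x,Rt)$ carries $L$ into $L_R$, and $Lu_\lambda$ into an element of $\cS_*$. The $L_1$-norm of $\cF^{-1}(\beta(\cdot/\lambda)/b)$ is $O(\lambda^{-a})=O(R^{-\gamma})$. Hence \eqref{block} implies
\[
 \nrm{u_\lambda}p\le cR^\sigma\bigl(\nrm{Lu_\lambda}p+\nrm{L^{r+1}u_\lambda}p\bigr)
 \le cR^{\sigma-\gamma}\bigl(\nrm{P_1(D)u}p+\nrm{P_2(D)u}p\bigr),
\]
which can be summed over $\lambda$.
\end{proof}

For $m\ge2$ the estimate \eqref{est} concerns an operator on a subspace of $(L_p)^m$, so the Riesz--Thorin theorem does not apply directly. Below $2$ there is a substitute. It results from the vector-valued extension of J.~Marcinkiewicz and A.~Zygmund \cite{MZ}, used as C.~Herz \cite{He} did for convolution operators.

\begin{prop}\label{transf-prop}
For arbitrary $Q,P_1,\dots,P_m$ and $1\le p<q\le2$, $p\in E$ implies $q\in E$.
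\end{prop}
\begin{proof}
Let $X_\nu$ be independent copies of a rotation invariant complex $q$-stable random variable. The expectation of $|\sum c_\nu X_\nu|^p$ is then a fixed finite positive multiple of $(\sum|c_\nu|^q)^{p/q}$. Insertion of a finite sum $\sum X_\nu u_\nu$ in the $p$th power of \eqref{est} therefore gives
\[
 \int\Bigl(\sum_\nu|Q(D)u_\nu|^q\Bigr)^{p/q}dz
 \le c\sum_j\int\Bigl(\sum_\nu|P_j(D)u_\nu|^q\Bigr)^{p/q}dz .
\]
For $u,\psi\in C_0^\infty$, $\psi\ne0$, take $u_\nu(z)=h^{n/q}\psi(\varepsilon z)u(z+h\nu)$, $\nu\in\Z^n$. As $h\to0$, the integrand on the left tends uniformly to the $p$th power of
\[
 \bigl\|Q(D_z)[\psi(\varepsilon z)u(z+\cdot)]\bigr\|_q
 =|\psi(\varepsilon z)|\,\nrm{Q(D)u}q+O(\varepsilon),
\]
and it vanishes outside $\varepsilon^{-1}\supp\psi$. The same applies to the $P_j$. It remains to multiply by $\varepsilon^n$ and let $\varepsilon\to0$.
\end{proof}

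\section{Obstructions for large exponents}\label{obst-sect}
The test functions below are the usual focusing waves; cf.\ \cite{RS}. What matters here is that they are insensitive to the value of $r$.

\begin{prop}\label{nec-prop}
For the operators \eqref{ops}, $q\in E$ implies
\begin{equation}\label{nec}
 \gamma\ge\frac d2-\frac{d+1}q .
\end{equation}
If $q=\infty$, the inequality must be strict.
\end{prop}
\begin{proof}
Take $\kappa\in C_0^\infty(\,]-2,2[\,)$ equal to $1$ on $[-1,1]$. With $R=\lambda^k$ set
\[
 v_\lambda(x,t)=\kappa(t)e^{-t}H^\beta_{Rt}(\lambda x).
\]
This is a Schwartz function, and $v_\lambda(0)=H_0^\beta(0)>0$. By continuity $|v_\lambda|$ is bounded from below where $\lambda|x|$ and $R|t|$ are sufficiently small, so
\begin{equation}\label{low}
 \nrm{v_\lambda}q\ge c(\lambda^dR)^{-1/q}.
\end{equation}
As $L$ annihilates $e^{-t}H^\beta_{Rt}(\lambda x)$, one has for $j\ge1$
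\begin{equation}\label{Pv}
 b(D_x)L^jv_\lambda=\kappa^{(j)}(t)e^{-t}R^\gamma H^{g_\lambda}_{Rt}(\lambda x),
 \qquad g_\lambda(\xi)=\lambda^{-a}b(\lambda\xi)\beta(\xi).
\end{equation}
The $g_\lambda$ are bounded in $C^\infty$, and $1\le|t|\le2$ on the support. So \eqref{H1} shows that the $L_q$-norm of \eqref{Pv} is at most $cR^{\gamma-d/2}(R/\lambda)^{d/q}$. Comparison with \eqref{low} for $\lambda\to\infty$ gives \eqref{nec}.

Now let $q=\infty$ and $\gamma=d/2$. By \eqref{H2}, the function in \eqref{Pv} is $O(R^{-1})$ for $|x|\le c_0\lambda^{k-1}$. By \eqref{H1} it is $O(\lambda^{k-1}/|x|)$ for the remaining $x$. The sum of these bounds over all dyadic $\lambda$ is bounded uniformly in $x$. Thus for $u=v_2+v_4+\dots+v_{2^N}$ the right-hand side of \eqref{est} stays bounded as $N\to\infty$, whereas $u(0)=NH_0^\beta(0)$.
\end{proof}

\section{Preliminary estimates by dispersion}\label{disp-sect}
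The kernel of $L_R^{-r}$ contains the factor $t^{r-1}$, which for large $r$ cancels the singularity of the dispersive bound \eqref{H1}. This gives a first version of \eqref{block}, valid in all dimensions.

\begin{prop}\label{disp-prop}
If $1\le p<2$ and $r\ge1+d/2$, then \eqref{block} holds with $\sigma=\frac d2(\frac1p-\frac12)$.
\end{prop}
\begin{proof}
Write $\theta=\frac1p-\frac12>0$. Let $B_l=R(l+[0,1[^{d+1})$ for $l\in\Z^{d+1}$, and set
\[
 [f]_s=\Bigl(\sum_l\nrm f{L_s(B_l)}^p\Bigr)^{1/p}.
\]
For $f\in\cS_*$ formula \eqref{inv} gives $f=K*L_R^rf$, where
\[
 K(x,t)=1_{\{t>0\}}\frac{(t/R)^{r-1}e^{-t/R}}{(r-1)!\,R}H_t^\chi(x).
\]
Because $r-1\ge d/2$, it follows from \eqref{H1} that $|K(z)|\le c_MR^{-1-d/2}\ang{z/R}^{-M}$ for every $M$. Moreover $\hat K$ is bounded uniformly in $R$. By the Riesz--Thorin theorem, convolution by $K$ maps $L_p(B_{l'})$ to $L_{p'}(B_l)$ with norm at most $c_MR^{-(d+2)\theta}\ang{l-l'}^{-2\theta M}$. For large $M$ this yields $[f]_{p'}\le cR^{-(d+2)\theta}\nrm{L_R^rf}p$. So by H\"older's inequality,
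\begin{equation}\label{flat}
 [f]_2\le\bigl(\nrm fp\,[f]_{p'}\bigr)^{1/2}
 \le cR^{-(1+d/2)\theta}\bigl(\nrm fp+\nrm{L_R^rf}p\bigr).
\end{equation}

On $\cS_*$ the operator $L_R^{-1}$ has the symbol $m_R=\chi(\xi)/(1+iR(\tau-\varphi(\xi)))$, and $|\partial^\alpha m_R|\le c_\alpha R^{|\alpha|}$. Take $\psi\in C_0^\infty$ equal to $1$ on $[-1,1]^{d+1}$. The action of $m_R(D)$ from $B_{l'}$ to $B_l$ is unchanged if its kernel is multiplied by $\psi(z/R-l+l')$. The new symbol is
\[
 (2\pi)^{-d-1}\int m_R(\zeta-\omega/R)\hat\psi(\omega)e^{-i(l-l')\cdot\omega}\,d\omega ,
\]
and integration by parts shows that this is $O(\ang{l-l'}^{-M})$, uniformly in $\zeta$ and $R$. Plancherel's theorem now gives $[L_R^{-1}f]_2\le c[f]_2$. Finally
\[
 \nrm{L_R^{-1}f}p\le R^{(d+1)\theta}[L_R^{-1}f]_2\le cR^{(d+1)\theta}[f]_2 ,
\]
and insertion of \eqref{flat} completes the proof.
\end{proof}

For large $d$ the exponent $\sigma$ is only about half of the bound that \eqref{nec} imposes for $q=p'$. This leads to

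\begin{thm}\label{asym-thm}
Let $p,q$ fulfil \eqref{region}. Then there are $n$ and polynomials $Q,P_1,P_2$ on $\R^n$ such that
\[
 [p,2]\subset E\subset[1,q[\, .
\]
In particular, for every $p\in[1,2[\,$ there is an estimate \eqref{est} that holds in $L_p$ but fails in $L_{p'}$.
\end{thm}
\begin{proof}
The last condition in \eqref{region} means that $\frac12(\frac1p-\frac12)<\frac12-\frac1q$. For large $d$ there is therefore a rational $\gamma$ with
\[
 \frac d2\Bigl(\frac1p-\frac12\Bigr)<\gamma<\frac d2-\frac{d+1}q .
\]
Write $\gamma=a/k$ with even integers $a,k$. In \eqref{ops} take $\varphi=|\xi|^k$, $b=\ang\xi^a$ and $r\ge1+d/2$. Then $p\in E$ by Proposition~\ref{disp-prop} and Lemma~\ref{dyad-lem}, whence $[p,2]\subset E$ by Proposition~\ref{transf-prop}. All exponents from $q$ onwards are excluded by Proposition~\ref{nec-prop}. For $q=p'$ one has $\frac1p+\frac2q=2-\frac1p<\frac32$.
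\end{proof}

\section{Functions with spectrum near a curve}\label{curve-sect}
From now on $d=1$ and $\varphi(\xi)=\xi^k$. In this section $0<\delta\le\delta_0$ for a small fixed $\delta_0$, and $f\ne0$ is a Schwartz function with spectrum in
\[
 \Omega_\delta=\{(\xi,\tau)\mid 1/2\le|\xi|\le2,\ |\tau-\varphi(\xi)|\le\delta\}.
\]
The notation $X\lessapprox Y$ means that $X\le c_\varepsilon\delta^{-\varepsilon}Y$ for every $\varepsilon>0$.

Choose $\psi\in C_0^\infty(\,]-1,1[\,)$ with $\sum_{\nu\in\Z}\psi(\cdot-\nu)=1$, and set
\[
 f_\nu=\psi(\delta^{-1/2}D_x-\nu)f,\qquad
 Sf=\Bigl(\sum_\nu|f_\nu|^2\Bigr)^{1/2},\qquad \xi_\nu=\delta^{1/2}\nu .
\]
Here $\nu$ is restricted to the $O(\delta^{-1/2})$ integers for which $1/4\le|\xi_\nu|\le4$; the other terms vanish.

\subsection{A review}
The geometry of $f_\nu$ is described by
\[
 A_\nu(x,t)=\bigl(\delta^{1/2}(x+\varphi'(\xi_\nu)t),\,\delta t\bigr),
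 \qquad |z|_\nu=|A_\nu z|_\infty .
\]
Indeed, $f_\nu(z)=e^{i(x\xi_\nu+t\varphi(\xi_\nu))}F_\nu(A_\nu z)$, where the frequency $\omega$ of $F_\nu$ is given by
\begin{equation}\label{coord}
 \xi=\xi_\nu+\delta^{1/2}\omega_1,\qquad
 \tau=\varphi(\xi_\nu)+\delta^{1/2}\varphi'(\xi_\nu)\omega_1+\delta\omega_2 .
\end{equation}
By Taylor's formula $(\tau-\varphi(\xi))/\delta=\omega_2-\pi_\nu(\omega_1)$, where the polynomials $\pi_\nu$ have uniformly bounded coefficients. In particular the spectra of the $F_\nu$ lie in a fixed ball.

Let $\cM g(z)$ be the supremum, over all $\nu$ and all $\rho\ge1$, of the mean value of $|g|$ on $\{y\mid|y-z|_\nu\le\rho\}$. Two classical results will be used. First, the maximal operator over all rectangles of eccentricity $N\ge2$ has norm at most a power of $\log N$, up to a constant, on $L_2(\R^2)$; cf.\ \cite{Co1}. Each of the above parallelograms lies in a rectangle of comparable area with $N=\delta^{-1/2}$, so
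\begin{equation}\label{kak}
 \nrm{\cM g}2\lessapprox\nrm g2 .
\end{equation}
Secondly, if each $g_\nu\in L_4$ has spectrum in $\{|\xi-\xi_\nu|\le C\delta^{1/2},\ |\tau-\varphi(\xi)|\le C\delta\}$ for a fixed $C$, then by \cite{Fe,Co2}, applied to each of the two arcs,
\begin{equation}\label{cord}
 \Bigl\|\sum g_\nu\Bigr\|_4\le c\Bigl\|\bigl(\sum|g_\nu|^2\bigr)^{1/2}\Bigr\|_4 .
\end{equation}

To obtain bounds in $L_1$, put $g^*=(\cM|g|^{1/2})^2$. Comparison of areas shows that, for $\rho\ge1$, the mean of $|g|$ over the $\nu$-ball with centre $z+y$ and radius $\rho$ is at most $(1+|y|_\nu)^2\cM g(z)$. As $|y|_\nu\le c\delta^{1/2}|y|$, this implies
\begin{equation}\label{slow}
 g^*(z+y)\le c(1+\delta^{1/2}|y|)^4g^*(z).
\end{equation}
It also gives Peetre's inequality in the form
\begin{equation}\label{peetre}
 |f_\nu(z+y)|\le c(1+|y|_\nu)^4f_\nu^*(z).
\end{equation}
In fact, the Nikolskij inequality $\nrm F\infty\le c\nrm F{1/2}$ holds for Schwartz functions with spectrum in a fixed ball; cf.\ \cite[1.3.2]{Tr}. Applied to a translate of $F_\nu$ times a fixed Schwartz function with compact spectrum, it yields $|F_\nu(w)|^{1/2}\le c\int|F_\nu(w+v)|^{1/2}\ang v^{-3}dv$. A dyadic splitting of this integral and the comparison of means give \eqref{peetre}.

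\subsection{A weighted inequality}
The weight $W$ to be used depends on $f$:
\[
 G=\Bigl(\sum_\nu(f_\nu^*)^2\Bigr)^{1/2},\qquad W=G^* .
\]
Both functions are bounded and strictly positive. The bound \eqref{kak} extends at once to $L_2(\ell_2)$, and by monotonicity to $L_2(\ell_\infty)$. Interpolation, after linearising the suprema, extends it to $L_2(\ell_4)$. Using the latter for $(|f_\nu|^{1/2})_\nu$, and \eqref{kak} for $G^{1/2}$, one finds
\begin{equation}\label{WG}
 \nrm W1\lessapprox\nrm G1\lessapprox\nrm{Sf}1 .
\end{equation}

\begin{lem}\label{weight-lem}
With $W$ as above, $\int|f|^4W^{-3}\,dz\lessapprox\nrm{Sf}1$.
\end{lem}
\begin{proof}
For each $\nu$ the plane is tiled by the sets $T=A_\nu^{-1}(l+[0,1[^2)$, $l\in\Z^2$. Take $\eta\in\cS(\R^2)$ with spectrum in the unit ball and $\hat\eta(0)=1$, so that $\sum_l\eta(\cdot-l)=1$. For the tile $T$ with indices $\nu,l$ put
\begin{gather*}
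 f_T(z)=\eta(A_\nu z-l)f_\nu(z),\qquad \varrho_T(z)=1+|A_\nu z-l|_\infty,\\
 a_T=\inf_Tf_\nu^*,\qquad w_T=\Bigl(\frac1{|T|}\int_TG^{1/2}\,dz\Bigr)^2 .
\end{gather*}
By \eqref{peetre}, the inequality $f_\nu^*\le G$ and the comparison of means, one has for all $z$ and $M$
\begin{equation}\label{tile}
 |f_T(z)|\le c_Ma_T\varrho_T(z)^{-M},\qquad
 a_T\le w_T\le c\varrho_T(z)^4W(z).
\end{equation}
For fixed $\nu$ the sum of the $\varrho_T^{-3}$ is uniformly bounded. Hence $f=\sum_Tf_T$ with absolute convergence.

The tiles are now sorted by the size of $w_T$. For $j\in\Z$ let
\[
 \mathbb T_j=\{T\mid 2^j\le w_T<2^{j+1}\},\qquad f^j=\sum_{T\in\mathbb T_j}f_T .
\]
Collecting the terms with the same $\nu$, one can apply \eqref{cord} to $f^j$. Together with \eqref{tile} and the Cauchy--Schwarz inequality this gives
\begin{equation}\label{fj1}
 \nrm{f^j}4^4\le c\Bigl\|\sum_{T\in\mathbb T_j}a_T^2\varrho_T^{-3}\Bigr\|_2^2 .
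\end{equation}
By Chebyshev's inequality the set $Y_T=\{z\in T\mid G(z)\le4w_T\}$ has measure at least $|T|/2$. For $h\ge0$ it follows that
\[
 \int h\varrho_T^{-3}\,dz\le c|T|\inf_T\cM h\le2c\int_{Y_T}\cM h\,dz .
\]
Moreover, a point lies in just one tile for each $\nu$, so
\[
 \sum_{T\in\mathbb T_j}a_T^21_{Y_T}\le G^21_{\{G\le2^{j+3}\}} .
\]
Hence duality and \eqref{kak} turn \eqref{fj1} into $\nrm{f^j}4^4\lessapprox\int_{G\le2^{j+3}}G^4\,dz$, uniformly in $j$. Summation of a geometric series yields
\begin{equation}\label{fj2}
 \sum_j2^{-3j}\nrm{f^j}4^4\lessapprox\int G^4\sum_{2^j\ge G/8}2^{-3j}\,dz\le c\nrm G1 .
\end{equation}

It remains to add up the $f^j$. Fix $\varepsilon>0$ and $z$, and let $N=\delta^{-\varepsilon}$. H\"older's inequality gives
\[
 \Bigl|\sum_{2^j\le NW(z)}f^j(z)\Bigr|^4\le(2NW(z))^3\sum_j2^{-3j}|f^j(z)|^4 .
\]
Every tile in the remaining terms has $w_T>NW(z)$, so $N\le c\varrho_T(z)^4$ by \eqref{tile}. For such tiles and $M\ge7$, another application of \eqref{tile} shows that
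\[
 |f_T(z)|\le c_MW(z)\varrho_T(z)^{4-M}\le c_MW(z)N^{(7-M)/4}\varrho_T(z)^{-3}.
\]
Their sum is at most $c_M\delta^{-1/2}N^{(7-M)/4}W(z)$, hence at most $c_MW(z)$ if $M\ge7+2/\varepsilon$. Altogether
\[
 |f|^4W^{-3}\le c_\varepsilon\Bigl(\delta^{-3\varepsilon}\sum_j2^{-3j}|f^j|^4+W\Bigr).
\]
The claim follows by integration, in view of \eqref{fj2} and \eqref{WG}.
\end{proof}

\subsection{The square function in $L_1$}
The lemma limits the concentration of $f$. Combined with orthogonality on the scale $\delta^{-1/2}$, where $W$ varies slowly, it gives a substantial improvement of \eqref{crude}.

\begin{thm}\label{curve-thm}
For all Schwartz functions $f$ with spectrum in $\Omega_\delta$, and all $s\in\R$,
\begin{equation}\label{curve-eq}
 \nrm{Sf}1\lessapprox\nrm f1,\qquad
 \nrm{V_sf}1\lessapprox\ang{\delta s}^7\nrm f1 .
\end{equation}
\end{thm}
\begin{proof}
One has
\[
 f_\nu(x,t)=\int f(x-\delta^{-1/2}y,t)\,\cF^{-1}\psi(y)\,e^{i\nu y}\,dy .
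\]
Parseval's formula for the $2\pi$-periodisation in $y$, followed by the Cauchy--Schwarz inequality, gives
\[
 Sf(x,t)^2\le c\int|f(x-\delta^{-1/2}y,t)|^2\ang y^{-6}\,dy .
\]
Since $W$ fulfils \eqref{slow}, this entails $\int(Sf)^2W^{-1}\,dz\le c\int|f|^2W^{-1}\,dz$. By H\"older's inequality, \eqref{WG} and Lemma~\ref{weight-lem},
\begin{align*}
 \nrm{Sf}1^2&\le\nrm W1\int(Sf)^2W^{-1}\,dz\\
 &\le c\nrm W1\nrm f1^{2/3}\Bigl(\int|f|^4W^{-3}\,dz\Bigr)^{1/3}
 \lessapprox\nrm f1^{2/3}\nrm{Sf}1^{4/3}.
\end{align*}
As $0<\nrm{Sf}1<\infty$, the first part of \eqref{curve-eq} results.

In the coordinates \eqref{coord}, $V_s$ multiplies $\hat F_\nu$ by $e^{-i\delta s(\omega_2-\pi_\nu(\omega_1))}$. After a fixed smooth cut-off, this multiplier has a kernel bounded by $c\ang{\delta s}^7\ang v^{-7}$, $v\in\R^2$. So \eqref{peetre} implies
\[
 |V_sf_\nu(z+y)|\le c\ang{\delta s}^7(1+|y|_\nu)^4f_\nu^*(z).
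\]
Take $\zeta\in\cS(\R)$ with compact spectrum and $|\zeta|\ge1$ on $[0,1]$. For fixed $(x,t)$, the functions $y\mapsto\zeta(y)V_sf_\nu(x+\delta^{-1/2}y,t)$ have spectra with bounded overlap. Therefore
\begin{align*}
 \int_0^1|V_sf(x+\delta^{-1/2}y,t)|\,dy
 &\le c\Bigl(\sum_\nu\int|\zeta(y)V_sf_\nu(x+\delta^{-1/2}y,t)|^2\,dy\Bigr)^{1/2}\\
 &\le c\ang{\delta s}^7G(x,t).
\end{align*}
Integration gives $\nrm{V_sf}1\le c\ang{\delta s}^7\nrm G1$. Now \eqref{WG} and the first part complete the proof.
\end{proof}

\section{Exact ranges in the plane}\label{exact-sect}
\subsection{The estimate in $L_1$}
A bound on $L_R^rf$ confines the spectrum of $f$ to a thin set $\Omega_\delta$, up to a harmless error. The loss in \eqref{block} can therefore be made arbitrarily small by increasing $r$.

\begin{prop}\label{small-prop}
For $d=1$, $\varphi=\xi^k$, $p=1$ and $r\ge2$, the estimate \eqref{block} holds with $\sigma=4/(r-1)$.
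\end{prop}
\begin{proof}
Bounded $R$ are covered by \eqref{inv} and \eqref{crude}. For large $R$ set
\[
 \varepsilon=\frac1{2(r-1)},\qquad A=R^\varepsilon,\qquad \delta=A/R\le\delta_0 .
\]
With $\kappa$ as in Section~\ref{obst-sect}, split $f\in\cS_*$ as $f'+f''$, where $\cF f'=\kappa(2(\tau-\varphi(\xi))/\delta)\hat f$. Then $f'$ has spectrum in $\Omega_\delta$.

The functions $f''$ and $L_R^{-1}f''$ arise from $L_R^rf$ by the multipliers $h_j(R(\tau-\varphi(\xi)))$ with $j=r$ and $j=r+1$, where
\[
 h_j(v)=(1-\kappa(2v/A))(1+iv)^{-j}.
\]
Here $\nrm{h_j}1+\nrm{h_j''}1\le cA^{1-r}=cR^{-1/2}$, whence $|\cF^{-1}h_j(s)|\le cR^{-1/2}\ang s^{-2}$. The corresponding operators equal $\int\cF^{-1}h_j(s)V_{Rs}\,ds$, so \eqref{crude} gives
\begin{equation}\label{err}
 \nrm{f''}1+\nrm{L_R^{-1}f''}1\le c\nrm{L_R^rf}1 .
\end{equation}
On the other hand, $\delta^{-\varepsilon}\le A$, so \eqref{inv} and Theorem~\ref{curve-thm} yield
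\[
 \nrm{L_R^{-1}f'}1\le c\delta^{-\varepsilon}\int_0^\infty e^{-s}\ang{As}^7\,ds\;\nrm{f'}1
 \le cA^8\bigl(\nrm f1+\nrm{f''}1\bigr).
\]
Since $A^8=R^{4/(r-1)}$, this and \eqref{err} prove the claim.
\end{proof}

\subsection{Determination of the exponents}
For the upper endpoint a theorem of K.~Rogers and A.~Seeger \cite{RS} is needed. In one dimension it states that, for $k>1$ and $4<p<\infty$,
\begin{equation}\label{RS-eq}
 \Bigl(\int_{-1}^1\nrm{e^{is|D|^k}g}p^p\,ds\Bigr)^{1/p}\le c\nrm{\ang D^{\alpha}g}p,
 \qquad \alpha=k\Bigl(\frac12-\frac2p\Bigr).
\end{equation}

\begin{thm}\label{main-thm}
Let $a,k$ be positive integers with $\gamma=a/k\le1/2$, and let $L=1+\partial_t-iD_x^k$ on $\R^2$. Suppose that the integer $r$ satisfies $r>1+4/\gamma$, or that $r\ge2$ and $\gamma>1/4$. Then
\[
 \nrm up\le c\bigl(\nrm{(1+\partial_x)^aLu}p+\nrm{(1+\partial_x)^aL^{r+1}u}p\bigr),
 \qquad u\in C_0^\infty(\R^2),
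\]
holds precisely for $p$ in
\[
 E=\Bigl[1,\frac4{1-2\gamma}\Bigr]\quad\text{if }\gamma<\tfrac12,
 \qquad E=[1,\infty[\quad\text{if }\gamma=\tfrac12 .
\]
\end{thm}
\begin{proof}
These are the operators \eqref{ops} with $b=(1+i\xi)^a$, so Proposition~\ref{nec-prop} excludes all other $p$.

Under the first hypothesis on $r$, Proposition~\ref{small-prop} gives \eqref{block} for $p=1$ with $\sigma<\gamma$. Under the second, Proposition~\ref{disp-prop} does so with $\sigma=1/4$. Thus $1\in E$ by Lemma~\ref{dyad-lem}, and $[1,2]\subset E$ by Proposition~\ref{transf-prop}.

Now let $4<p<\infty$ with $\frac12-\frac2p\le\gamma$, so that $\alpha\le a$ in \eqref{RS-eq}. By treating positive and negative frequencies separately, $|D|^k$ can there be replaced by $D^k$. A dilation extends the estimate to $0\le s\le T$, with a constant of polynomial growth in $T$. With Mikhlin's theorem it follows that
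\[
 \int_0^\infty e^{-s}\nrm{e^{isD^k}g}p^p\,ds\le c\nrm{(1+\partial_x)^ag}p^p .
\]
For $f\in\cS(\R^2)$, formula \eqref{inv}, Jensen's inequality and a translation in $t$ therefore give
\[
 \nrm{L^{-1}f}p^p\le\int_\R\int_0^\infty e^{-s}\nrm{e^{isD_x^k}f(\cdot,t)}p^p\,ds\,dt
 \le c\nrm{(1+\partial_x)^af}p^p .
\]
So $1/P_1$ is a Fourier multiplier on $L_p$. Being bounded, it is also one on $L_2$, and interpolation gives $[2,p]\subset E$.
\end{proof}

\begin{cor}\label{main-cor}
Each set in \eqref{sets} equals $E$ for suitable polynomials $Q,P_1,P_2$ on $\R^2$. For these the estimate \eqref{est} holds in $L_1$, although there is no representation \eqref{meas}.
\end{cor}
\begin{proof}
Take $a/k=\frac12-\frac2q$, respectively $a/k=\frac12$, and $r$ large. A representation \eqref{meas} would imply $\infty\in E$.
\end{proof}

\begin{exmp}
The choice $k=3$, $a=1$, $r=2$ gives \eqref{airy}, with $E=[1,12]$. If $L$ in \eqref{airy} is replaced by the damped Schr\"odinger operator $1+\partial_t+i\partial_x^2$, the estimate holds for every finite $p$ and fails for $p=\infty$.
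\end{exmp}

\begin{rem}
The gap between the two endpoints can be arbitrarily large. For any $k\ge2$ and large $r$, a single derivative ($a=1$) suffices in $L_1$, whereas $a>k/2$ is necessary in $L_\infty$.
\end{rem}

\begin{rem}
There are no such examples for $n=1$. If $E\ne\emptyset$ and not all $P_j$ vanish, then \eqref{pointw} shows that the rational functions $Q\overline{P_j}/\sum_i|P_i|^2$ are bounded on $\R$. By partial fractions they are Fourier transforms of bounded measures, so \eqref{meas} holds.
\end{rem}

\begin{rem}
While \eqref{quest} is settled above, a finer question is left open. An $L_1$-estimate always implies the $L_q$-estimate for $q\le2$, and need not do so for any $q>4$. The range $2<q\le4$ is not decided here.
\end{rem}

\begin{thebibliography}{LMR}
\bibitem[Bo]{Bo} J.~Boman, \emph{Supremum norm estimates for partial derivatives of functions of several real variables}, Illinois J. Math. \textbf{16} (1972), 203--216.
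\bibitem[Ca]{Ca} G.~Cassese, \emph{Martingales, laminates and minimal Korn inequalities}, arXiv:2512.02784.
\bibitem[Co1]{Co1} A.~C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.
\bibitem[Co2]{Co2} A.~C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 215--226.
\bibitem[dLM]{dLM} K.~de~Leeuw and H.~Mirkil, \emph{A priori estimates for differential operators in $L_\infty$ norm}, Illinois J. Math. \textbf{8} (1964), 112--124.
\bibitem[FG]{FG} D.~Faraco and A.~Guerra, \emph{Remarks on Ornstein's non-inequality in $\R^{2\times2}$}, arXiv:2006.09060.
\bibitem[Fe]{Fe} C.~Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.
\bibitem[He]{He} C.~Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.
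\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{On the theory of general partial differential operators}, Acta Math. \textbf{94} (1955), 161--248.
\bibitem[KSW]{KSW} K.~Kazaniecki, D.~Stolyarov and M.~Wojciechowski, \emph{Anisotropic Ornstein noninequalities}, Anal. PDE \textbf{10} (2017), 351--366.
\bibitem[KW1]{KW1} K.~Kazaniecki and M.~Wojciechowski, \emph{Ornstein's non-inequalities: Riesz product approach}, arXiv:1406.7319.
\bibitem[KW2]{KW2} K.~Kazaniecki and M.~Wojciechowski, \emph{On Bernstein type quantitative estimates for Ornstein non-inequalities}, arXiv:2206.13666.
\bibitem[KK]{KK} B.~Kirchheim and J.~Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 527--558.
\bibitem[Li]{Li} W.~Littman, \emph{The wave operator and $L_p$ norms}, J. Math. Mech. \textbf{12} (1963), 55--68.
\bibitem[LMR]{LMR} W.~Littman, C.~McCarthy and N.~Rivi\`ere, \emph{The non-existence of $L^p$ estimates for certain translation-invariant operators}, Studia Math. \textbf{30} (1968), 219--229.
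\bibitem[MZ]{MZ} J.~Marcinkiewicz and A.~Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.
\bibitem[Or]{Or} D.~Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal. \textbf{11} (1962), 40--49.
\bibitem[Pe]{Pe} J.~Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.
\bibitem[RS]{RS} K.~M.~Rogers and A.~Seeger, \emph{Endpoint maximal and smoothing estimates for Schr\"odinger equations}, J. Reine Angew. Math. \textbf{640} (2010), 47--66.
\bibitem[Ru]{Ru} W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.
\bibitem[Tr]{Tr} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, Basel, 1983.
\bibitem[VS]{VS} J.~Van~Schaftingen, \emph{Limiting Sobolev estimates for vector fields and cancelling differential operators}, arXiv:2304.14112.
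\bibitem[Zy]{Zy} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.
\end{thebibliography}
\end{document}
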